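# Sharp Bounds on Impulse Responses when a Time Series is Omitted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impulse responses from vector autoregressions and local projections are biased when the econometrician omits information that agents use. The literature has measures of how much information is missing but, to my knowledge, no sharp bounds on the resulting bias. This paper derives them. Given bounds on how much an omitted time series improves one-step forecasts, the identified set for any finite path of responses is described exactly by one matrix norm inequality. The omitted series may have any dimension and any dynamics, yet a scalar series generates the whole set. Bounds and breakdown points are therefore semidefinite programs. For cumulative responses at horizon $h$, existing regression bounds have width of order $\sqrt h$, while the sharp bounds have width of order $\log h$. The same method gives identified sets for noninvertible structural models.

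## 1 Introduction

An impulse response estimated from a vector autoregression (VAR) treats the econometrician's forecast error as a surprise to the economy. If agents watch a series that the VAR leaves out, they could predict part of that error, and the estimate is biased. This is the omitted information, or noninvertibility, problem (Lütkepohl 1982; Hansen and Sargent 1991; Lippi and Reichlin 1994; Leeper, Walker, and Yang 2013).

Every VAR omits something, so the useful question is quantitative: **how wrong can an impulse response be when the omitted information has limited forecasting power?** Sims (2012), Beaudry et al. (2019), and Forni, Gambetti, and Sala (2019) argue that little missing information often does little harm. They provide diagnostics and evidence from particular models. I am not aware of a characterization of all the responses consistent with a given amount of missing information.

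This paper gives one, with three features.

1. It is sharp, jointly across variables and horizons.
2. Its sensitivity parameters are R-squareds from one-step forecasting equations, so they do not change with the horizon.
3. It leaves the dimension and lag structure of the omitted series unrestricted, and allows feedback from the observed series.

### Overview of the Results

Section 2 defines the responses with and without the omitted series. Theorem 1 in section 3 gives the identified set under a bound on the omitted series' power to forecast the treatment. Theorem 2 adds a bound for the other observed variables. Two corollaries give breakdown points, and Theorem 3 describes how the bounds depend on the horizon. Section 4 treats structural models. Proofs are in the appendices. All results concern the population, and I do not study inference.

### Related Literature

For a single regression, Cinelli and Hazlett (2020) bound omitted variable bias by partial R-squareds. Their bound can be applied to each local projection (Jordà 2005). It is generally not sharp there, because it ignores that the same omitted series enters the regression at every date.

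Lippi and Reichlin (1994) describe noninvertible representations with as many shocks as variables by Blaschke matrices. Plagborg-Møller and Wolf (2022) give sharp bounds on variance decompositions and the degree of invertibility when an external instrument is available. No instrument is used here.

Several mathematical ingredients are classical. The Toeplitz norm condition is the interpolation criterion of Carathéodory and Fejér (1911) and Schur (1917). The autoregressive extension in Lemma 2 is the maximum entropy extension (Burg 1975; Dym and Gohberg 1986), for which I give a direct proof. The constant $1/\pi$ in Theorem 3 comes from Landau (1913). The contribution here is the identification results.

### Notation Remarks

All variables have mean zero, and all spans are closed. $\mathbb L(A\mid\mathcal G)$ is the linear projection of $A$ on $\mathcal G$, and $\operatorname{var}(A\mid\mathcal G)$ is the variance of its residual. The Euclidean norm is $|\cdot|$, the operator norm is $\|\cdot\|$, and $\iota$ is the first unit vector. White noise has identity variance. For $v_k\in\mathbb R^n$, $v_{k,1}$ is the first coordinate and $v_{k,2}$ collects the others.

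## 2 The Baseline Model

The observed series is $V_t=(X_t,Y_t')'\in\mathbb R^n$. The treatment $X_t$ is scalar, and $Y_t$ contains the outcomes and any other observed variables.

**Assumption A1.** $V_t$ is covariance stationary and purely nondeterministic, with a nonsingular one-step forecast error variance.

Write the Wold representation as
$$V_t=\sum_{k\ge0}\Theta_k\varepsilon_{t-k}.$$
Here $\varepsilon_t$ is white noise whose history has the same span as that of $V_t$, and $\Theta_0$ is lower triangular with positive diagonal. Scale $X_t$ so that its forecast error is $\varepsilon_{t,1}$. The matrices $\Theta_k$ are point identified.

The coefficient on $X_t$ in the regression of $V_{t+k}$ on $X_t$ and all lags of $V_t$ is $\beta_k^{\rm med}=\Theta_k\iota$. This is both the local projection and the recursive VAR estimand (Plagborg-Møller and Wolf 2021).

Let $W_t$ be an unobserved series of any finite dimension. Define
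$$\mathcal G_t=\operatorname{span}\{V_s: s<t;\ W_s: s\le t\},\qquad u_t=X_t-\mathbb L(X_t\mid\mathcal G_t).$$

**Assumption A2.** $(V_t,W_t)$ is covariance stationary and $\operatorname{var}(u_t)>0$.

The parameter of interest is the response that also controls for the history of $W_t$:
$$\beta_k=\frac{\operatorname{cov}(V_{t+k},u_t)}{\operatorname{var}(u_t)}.$$
If $W$ does not help forecast $X_t$, then $u_t=\varepsilon_{t,1}$ and $\beta_k=\beta_k^{\rm med}$. The next section relaxes this baseline condition.

## 3 Sensitivity Analysis

### 3.1 Measuring Omitted Information

Define
$$R_X^2=1-\operatorname{var}(u_t),\qquad
R_Y^2=\max_{c\ne0}\left\{1-\frac{\operatorname{var}(c'Y_t\mid X_t,\mathcal G_t)}{\operatorname{var}(c'Y_t\mid X_t,V_{t-1},V_{t-2},\dots)}\right\}.$$
The first is the share of the treatment's forecast error variance that the omitted history predicts. The second is the largest such share among combinations of the other variables, after controlling for $X_t$. Set $R_Y=0$ if $n=1$.

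**Assumption A3.** $R_X\le r_X$, where $r_X\in[0,1)$ is known.

Let $\gamma=(1-r_X^2)^{-1/2}$. Fix a horizon $h\ge0$. For $\phi=(\phi_0,\dots,\phi_h)$ with $\phi_k\in\mathbb R^n$, define
$$T(\phi)=\begin{pmatrix}\phi_0&0&\cdots&0\\ \phi_1&\phi_0&\cdots&0\\ \vdots&&\ddots&\vdots\\ \phi_h&\phi_{h-1}&\cdots&\phi_0\end{pmatrix},
\qquad (\Theta*\phi)_k=\sum_{j=0}^k\Theta_{k-j}\phi_j .$$

### 3.2 Identification Using the Treatment Equation Only

**Theorem 1.** Suppose the distribution of $\{V_t\}$ is known and A1–A3 hold. The identified set for $(\beta_0,\dots,\beta_h)$ is
$$\{\Theta*\phi:\ \phi_{0,1}=1,\ \|T(\phi)\|\le\gamma\}.$$
Every element is generated by a scalar omitted series.

The set is compact and convex, and reduces to the baseline path at $r_X=0$. The data enter only through the linear map $\phi\mapsto\Theta*\phi$.

Consider a scalar summary $b=\sum_{k=0}^h a_k'\beta_k$, such as one response or a cumulative response. Then
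$$b=\sum_{j=0}^h\theta_j'\phi_j,\qquad\text{where}\quad \theta_j=\sum_{k=j}^h\Theta_{k-j}'a_k .$$
Its baseline value is $b^{\rm med}=\theta_{0,1}$. Its identified set is an interval $[\underline B,\overline B]$ whose endpoints solve semidefinite programs.

Keeping only the first column of $T(\phi)$ gives
$$|b-b^{\rm med}|\le\frac{r_X}{\sqrt{1-r_X^2}}\Big(\sum_{j=0}^h|\theta_j|^2-\theta_{0,1}^2\Big)^{1/2}.\tag{1}$$
This is the single-regression bound of Cinelli and Hazlett (2020) with the outcome R-squared unrestricted. The other columns carry the information in stationarity.

For example, let $n=h=1$. The norm $s$ of $T(\phi)$ solves $s-1/s=|\phi_1|$. The sharp bound is therefore
$$|\beta_1-\beta_1^{\rm med}|\le\frac{r_X^2}{\sqrt{1-r_X^2}}.$$
At $r_X^2=0.1$ this equals $0.105$, while (1) gives $0.333$.

#### Breakdown Analysis

How much omitted information is needed to remove an entire response? Fix an outcome $y_t=a'V_t$. Let $\Pi_h$ be the partial R-squared of $X_t$ on $y_t,\dots,y_{t+h}$, given all lags of $V_t$. The value $h=\infty$ is allowed.

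**Corollary 1.** Under A1–A3, the data are consistent with $a'\beta_k=0$ for all $0\le k\le h$ if and only if $r_X^2\ge\Pi_h$.

Suppose $V_t=(X_t,y_t)'$ has a bounded spectral density with bounded inverse. Geweke (1982) shows that $-\log(1-\Pi_\infty)$ is the sum $F$ of his measures of Granger causality from $X$ to $y$ and of instantaneous feedback. Thus an omitted series can remove the response at every horizon exactly when $r_X^2\ge1-e^{-F}$.

### 3.3 Adding Assumptions on the Outcome Equations

The worst case in Corollary 1 is a series that reveals future outcomes. Researchers may want to rule this out.

**Assumption A4.** $R_Y\le r_Y$, where $r_Y\in(0,1]$ is known.

A4 restricts a regression on the infinite history of $W_t$, but it too has an exact finite form. Let $D$ be the diagonal matrix of order $n(h+1)$ whose last $n-1$ diagonal entries are $1/r_Y$ and whose others are one.

**Theorem 2.** Suppose the distribution of $\{V_t\}$ is known and A1–A4 hold. The identified set for $(\beta_0,\dots,\beta_h)$ is
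$$\{\Theta*\phi:\ \phi_{0,1}=1,\ \|D\,T(\phi)\|\le\gamma\}.$$
Every element is generated by a scalar omitted series.

Theorem 1 is the case $r_Y=1$. At $h=0$ the constraint becomes $|\phi_{0,2}|\le r_Xr_Y/\sqrt{1-r_X^2}$, the familiar static bound.

**Corollary 2.** Suppose $b^{\rm med}>0$, and let
$$m(r_Y)=\min\Big\{\|D\,T(\phi)\|:\ \phi_{0,1}=1,\ \sum_j\theta_j'\phi_j\le0\Big\},$$
with $\min\emptyset=\infty$. Under A1–A4, $b>0$ throughout the identified set if and only if $r_X^2<1-m(r_Y)^{-2}$.

#### Practical Recommendations

Plotting $1-m(r_Y)^{-2}$ against $r_Y^2$ gives a breakdown frontier in the sense of Masten and Poirier (2020). Each point requires one semidefinite program. For reference values, one can drop an observed series, treat its lag as $W_t$, and compute $(R_X,R_Y)$. Such values guide judgment but do not bound the true parameters.

### 3.4 How Sensitivity Depends on the Horizon

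From now on, $[\underline B,\overline B]$ is the identified set for $b$ under A1–A4. Let $\Xi$ be the matrix with rows $\theta_{0,2}',\dots,\theta_{h,2}'$. Let $\mathcal P$ be the set of Toeplitz correlation matrices indexed by $0,\dots,h$.

**Theorem 3.** Suppose A1–A4 hold.

1. Fix $h$ and $\kappa_X,\kappa_Y>0$. Let $(r_X,r_Y)=\tau(\kappa_X,\kappa_Y)$. As $\tau\to0$,
$$\frac{\overline B-b^{\rm med}}{\tau^2}\to\max_{P\in\mathcal P}\Big\{\kappa_X\kappa_Y\operatorname{tr}\big[(\Xi'P\,\Xi)^{1/2}\big]-\kappa_X^2\sum_{k=1}^h\theta_{k,1}P_{0k}\Big\}.$$

2. Fix $h$ and let $r_Y=1$. As $r_X\to0$,
$$\frac{\overline B-b^{\rm med}}{r_X}\to\Big(\sum_{k=0}^h|\theta_{k,2}|^2\Big)^{1/2}.$$

3. Fix $r_X,r_Y>0$. Suppose $\sum_k\|\Theta_k\|<\infty$, and write $\Theta(1)=\sum_k\Theta_k$. For the cumulative response $b=\sum_{k=0}^ha'\beta_k$, as $h\to\infty$,
$$\frac{\overline B}{\log h}\to\frac{|\Theta(1)'a|}{\pi\sqrt{1-r_X^2}},\qquad
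\frac{\underline B}{\log h}\to-\frac{|\Theta(1)'a|}{\pi\sqrt{1-r_X^2}}.$$

The limits for $\underline B$ in parts 1 and 2 follow by replacing $b$ with $-b$.

To illustrate, let $V_t$ be bivariate white noise and let $b$ be the cumulative response of $Y_t$. Then $b^{\rm med}=0$, and the theorem gives the following.

| Regime | Largest bias, to leading order |
|---|---|
| $r_X$ and $r_Y$ small | $r_Xr_Y\,(h+1)$ |
| $r_X$ small, $r_Y=1$ | $r_X\sqrt{h+1}$ |
| $h$ large | $(\gamma/\pi)\log h$ |

The first row shows that a persistent omitted series can matter at long horizons even when it adds little to one-step forecasts. Multiplying (1) by the one-step parameter $r_Y$ would understate this bias by a factor of $\sqrt{h+1}$.

Part 3 has two implications when $\Theta(1)'a\ne0$. First, bound (1) is too wide by a factor of order $\sqrt h/\log h$. Second, the sign of the cumulative response is unidentified at all sufficiently long horizons, however small the positive bounds $r_X$ and $r_Y$ are.

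## 4 Structural Models

Consider a structural moving average model
$$V_t=\sum_{k\ge0}C_ks_{t-k},\tag{2}$$
where the shocks $s_t$ are white noise of any finite dimension. They need not be recoverable from $V_t$.

### 4.1 Recursive Identification

Suppose the first row of $C_0$ is $(c,0,\dots,0)$ with $c\neq 0$, so that only the first shock moves $X_t$ on impact. Take $W_t=s_{t-1}$. Then $\mathcal G_t$ is the span of past shocks and $u_t=cs_{t,1}$. Hence $\beta_k=C_k\iota/c$ is the structural response with unit impact on $X_t$. The parameters $R_X$ and $R_Y$ measure the forecasting advantage of an agent who sees past shocks.

**Proposition 1.** The sets in Theorems 1 and 2 remain sharp within this class of structural models.

### 4.2 Other Identifying Restrictions

Now drop the recursive restriction. The *degree of invertibility* of a shock is its R-squared on $V_t,V_{t-1},\dots$ (see Plagborg-Møller and Wolf 2022). Extend $T(\cdot)$ and $*$ to sequences of $n\times m$ matrices by the same formulas.

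**Proposition 2.** Suppose A1 holds. A sequence of $n\times m$ matrices equals the responses at horizons $0,\dots,h$ to the first $m$ shocks of some model (2) if and only if it is $\Theta*\psi$ with $\|T(\psi)\|\le1$. The degree of invertibility of shock $j$ is then the squared norm of column $j$ of $\psi_0$.

Without an invertibility assumption, sign and zero restrictions at finitely many horizons therefore give a convex identified set, even when they involve several shocks. Adding lower bounds on the column norms of $\psi_0$ gives the sharp set under near-invertibility. That set need not be convex.

## 5 Conclusion

Bounds on the one-step forecasting power of omitted information yield an exact, finite-dimensional description of the impulse responses consistent with the data. The resulting bounds can be much narrower than those obtained one regression at a time. They also show that near-invertibility alone does not protect conclusions about long-horizon cumulative effects.

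## A Sketch of the Main Proof

The true surprise $u_t$ is serially uncorrelated and orthogonal to past data. Its covariances with the observed innovations over $h+1$ dates therefore form a triangular Toeplitz matrix. Positive semidefiniteness of the joint variance bounds the norm of that matrix.

For sharpness, a variance matrix on $h+1$ dates must be extended to all dates. The extension cannot change any observed autocovariance or add forecasting power. The autoregressive extension of order $h$ meets both requirements. The omitted series is then the difference between the observed forecast error and the true surprise.

## B Proofs

### B.1 Supporting Results

**Lemma 1.** Let $E=(\varepsilon_0',\dots,\varepsilon_h')'$ and $e=(e_0,\dots,e_h)'$ have identity variances, with $\operatorname{cov}(E,e)=\sigma T(\phi)$ and $\sigma>0$. Split $E$ into $E_B=\varepsilon_{h,2}$ and the remaining coordinates $E_A$. Then
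$$\operatorname{var}(E_B\mid E_A,e)\succeq(1-r_Y^2)I\quad\Longleftrightarrow\quad\sigma\|D\,T(\phi)\|\le1 .$$

*Proof.* Split the rows of $T(\phi)$ into $T_A$ and $T_B$ accordingly. The residual $\tilde e=e-\sigma T_A'E_A$ has variance $I-\sigma^2T_A'T_A$, and $\operatorname{cov}(E_B,\tilde e)=\sigma T_B$.

Since $E_A$ is orthogonal to both $E_B$ and $\tilde e$, the left condition says that $\mathbb L(E_B\mid\tilde e)$ has variance at most $r_Y^2I$. Equivalently, for all vectors $c$ and $x$,
$$\operatorname{cov}(c'E_B,x'\tilde e)^2\le r_Y^2|c|^2\operatorname{var}(x'\tilde e).$$
Maximizing over unit $c$ turns this into $\sigma^2|T_Bx|^2\le r_Y^2(|x|^2-\sigma^2|T_Ax|^2)$ for all $x$, which is the right condition. If $n=1$, the left condition is vacuous and the right one holds because $\operatorname{var}(\tilde e)\succeq0$. ∎

**Lemma 2.** Let $\varepsilon_t$ be the innovations of $V_t$. Let $\psi_0,\dots,\psi_h$ be $n\times m$ matrices with $\|T(\psi)\|\le1$. On an extension of the probability space there is an $m$-dimensional white noise $e_t$ such that $\xi_t=(e_t',\varepsilon_t')'$ is covariance stationary and:

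1. $\operatorname{cov}(\varepsilon_{t+k},e_t)$ is zero for $k<0$ and equals $\psi_k$ for $0\le k\le h$.
2. $\xi_t=\sum_{j=1}^hA_j\xi_{t-j}+\eta_t$, where $\eta_t$ is orthogonal to every $\xi_s$ with $s<t$, and its first $m$ coordinates are $e_t$.
3. $\xi_t\in\operatorname{span}\{\eta_s:s\le t\}$.

*Proof.* All three claims concern second moments. I first build a Gaussian process with the required moments, and then transfer them to the actual innovations.

**Step 1: A Gaussian extension.** The matrix
$$\begin{pmatrix}I&T(\psi)\\T(\psi)'&I\end{pmatrix}$$
is positive semidefinite. Let $(\varepsilon_0,\dots,\varepsilon_h,e_0,\dots,e_h)$ be Gaussian with this variance. The covariance of $\xi_i$ and $\xi_j$ depends only on $i-j$. Thus $(\xi_0,\dots,\xi_{h-1})$ and $(\xi_1,\dots,\xi_h)$ have the same distribution.

Project $\xi_h$ on its predecessors to obtain $\xi_h=\sum_{j=1}^hA_j\xi_{h-j}+\eta_h$. Since $e_h$ is orthogonal to those predecessors, take the first $m$ rows of every $A_j$ to be zero. Continue this recursion for $t>h$, using independent copies of $\eta_h$. The result is a Markov chain of order $h$ started at an invariant distribution. It is therefore stationary, and extends to all integer dates by Kolmogorov's theorem. For $h=0$ it is an i.i.d. sequence.

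This proves claim 2. In particular, $e_t$ is white noise.

**Step 2: The innovations remain white noise.** I show that $\operatorname{cov}(\xi_t,\varepsilon_s)=0$ for every $t>s$. For $t-s\le h$ this holds by construction. For $t-s>h$, the recursion gives
$$\operatorname{cov}(\xi_t,\varepsilon_s)=\sum_{j=1}^hA_j\operatorname{cov}(\xi_{t-j},\varepsilon_s).$$
Every term vanishes by induction, because $s<t-j<t$. Hence $\varepsilon_t$ is white noise and claim 1 holds.

**Step 3: No deterministic part.** Define $\psi_k=\operatorname{cov}(\varepsilon_{t+k},e_t)$ for all $k\ge0$. These matrices are square summable by Bessel's inequality. So $\operatorname{cov}(\xi_t,\xi_s)\to0$ as $s\to-\infty$.

By the recursion, the projection of $\xi_t$ on the history through date $s$ lies in the span of $\xi_{s-h+1},\dots,\xi_s$. The variance of that block does not depend on $s$, so the projection tends to zero. Its residual lies in the span of $\eta_{s+1},\dots,\eta_t$. This proves claim 3.

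**Step 4: Transfer to the observed process.** In the Gaussian model, $\nu_t=e_t-\sum_{k\ge0}\psi_k'\varepsilon_{t+k}$ is orthogonal to every $\varepsilon_s$. Take a copy of $\{\nu_t\}$ independent of the observed process. Define $e_t=\sum_{k\ge0}\psi_k'\varepsilon_{t+k}+\nu_t$ using the actual innovations. All second moments agree with those of the Gaussian model, and the distribution of $\{V_t\}$ is unchanged. ∎

Step 4 realizes a variance matrix through a linear function of the observables plus independent noise. Diegert, Masten, and Poirier (2026) use the static form of this device in their sharpness proofs.

### B.2 Proofs for Section 3

*Proof of Theorems 1 and 2.* It suffices to prove Theorem 2. Given $X_t$ and the lags of $V_t$, the residual of $Y_t$ is a nonsingular linear function of $\varepsilon_{t,2}$. So A4 is equivalent to
$$\operatorname{var}(\varepsilon_{t,2}\mid X_t,\mathcal G_t)\succeq(1-r_Y^2)I.\tag{3}$$

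**Part 1: Outer set.** Let $\sigma^2=\operatorname{var}(u_t)$, so that $\sigma\ge1/\gamma$ by A3. Define
$$e_t=u_t/\sigma,\qquad \phi_k=\operatorname{cov}(\varepsilon_{t+k},u_t)/\sigma^2.$$
For $s<t$, both $u_s$ and $\varepsilon_s$ lie in $\mathcal G_t$ and are therefore orthogonal to $u_t$. Thus $e_t$ is white noise and $\operatorname{cov}(E,e)=\sigma T(\phi)$, in the notation of Lemma 1.

The Wold representation gives $\beta_k=(\Theta*\phi)_k$. Since $\varepsilon_{t,1}-u_t\in\mathcal G_t$, we have $\phi_{0,1}=1$.

Every coordinate of $E_A$ and $e$ lies in the span of $X_h$ and $\mathcal G_h$. Removing regressors cannot reduce a residual variance, so (3) implies the left condition of Lemma 1. Hence $\|DT(\phi)\|\le1/\sigma\le\gamma$.

**Part 2: Sharpness.** Let $\phi$ satisfy the constraints and put $\sigma=1/\gamma$. Since $\|T(\phi)\|\le\|DT(\phi)\|$, Lemma 2 applies with $m=1$ and $\psi=\sigma\phi$. Define
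$$W_t=\varepsilon_{t,1}-\sigma e_t .$$
Then $\mathcal G_t$ is spanned by $W_t$ and $\{\xi_s:s<t\}$.

The variable $e_t$ is orthogonal to past $\xi_s$, and $\operatorname{cov}(e_t,W_t)=\sigma\phi_{0,1}-\sigma=0$. So $e_t$ is orthogonal to $\mathcal G_t$. Also $X_t-\sigma e_t\in\mathcal G_t$. Therefore $u_t=\sigma e_t$. It follows that A2 holds, $R_X=r_X$, and $\beta_k=(\Theta*\phi)_k$ for $k\le h$.

It remains to verify (3). The span of $X_h$ and $\mathcal G_h$ is that of $e_h$, $\varepsilon_{h,1}$, and $\{\xi_s:s<h\}$. By claim 2 of Lemma 2, the residual of $\xi_h$ is $\eta_h$ whether one projects on its entire past or only on $\xi_0,\dots,\xi_{h-1}$. Partialling out either set of lags gives
$$\operatorname{var}(\varepsilon_{h,2}\mid X_h,\mathcal G_h)=\operatorname{var}(E_B\mid E_A,e).$$
Lemma 1 now gives (3). ∎

*Proof of Corollary 1.* Let $\mathcal H_t$ be the span of the lags of $V_t$ and of $y_t,\dots,y_{t+h}$. These spaces increase with $t$. Let $u_t^*=X_t-\mathbb L(X_t\mid\mathcal H_t)$, which has variance $1-\Pi_h$.

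If the responses vanish, then $u_t$ is orthogonal to $\mathcal H_t$. So
$$\operatorname{var}(u_t)=\operatorname{cov}(u_t,X_t)=\operatorname{cov}(u_t,u_t^*).$$
By the Cauchy–Schwarz inequality, $\operatorname{var}(u_t)\le1-\Pi_h$. Hence $r_X^2\ge\Pi_h$.

Conversely, suppose $\Pi_h\le r_X^2<1$. Take $W_t=\varepsilon_{t,1}-u_t^*$, which lies in $\mathcal H_t$. Then $\mathcal G_t\subseteq\mathcal H_t$ and $X_t-u_t^*\in\mathcal G_t$. So $u_t=u_t^*$, the responses vanish, and $R_X^2=\Pi_h$. ∎

*Proof of Corollary 2.* A feasible minimization problem here minimizes a norm over a closed set, so its minimum is attained. By Theorem 2, the identified set contains a value $b\le0$ exactly when $m(r_Y)\le\gamma$. ∎

*Proof of Theorem 3.* I use the following fact twice. If $\phi_0,\dots,\phi_h$ are the first Taylor coefficients of a function $\phi(z)$ analytic on the closed unit disc, then
$$\|T(\phi)\|\le\max_{|z|=1}|\phi(z)|.\tag{4}$$
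Indeed, $T(\phi)x$ lists the first $h+1$ coefficients of $\phi(z)\sum_jx_jz^j$, so (4) follows from Parseval's identity.

**Part 1.** Write $\phi=(\iota,0,\dots,0)+\tau^2v$ with $v_{0,1}=0$. Divide the rows of $T(v)$ into three matrices:

- $U$, the strictly lower triangular Toeplitz matrix of first coordinates;
- $F=(v_{h,2},\dots,v_{0,2})$, the last $n-1$ rows;
- $G$, the remaining rows.

Since $\gamma^2-1=\gamma^2r_X^2$, the constraint in Theorem 2 becomes
$$U+U'+\kappa_Y^{-2}F'F+\tau^2(U'U+G'G)\preceq\gamma^2\kappa_X^2I.\tag{5}$$
Under (5), the matrix $\gamma^2\kappa_X^2I-U-U'$ is positive semidefinite with diagonal $\gamma^2\kappa_X^2$. This bounds $U$, and then $F$, uniformly for small $\tau$. Every limit point of feasible values of $v$ satisfies
$$U+U'+\kappa_Y^{-2}F'F\preceq\kappa_X^2I.\tag{6}$$
Conversely, if $v$ satisfies (6) and $0<\lambda<1$, then $\lambda v$ satisfies (6) strictly, and hence satisfies (5) for small $\tau$. So the limit in the theorem is the maximum of $\sum_k\theta_k'v_k$ subject to (6).

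Put $P=I-(U+U')/\kappa_X^2$, so that $v_{k,1}=-\kappa_X^2P_{0k}$ for $k\ge1$. Condition (6) holds exactly when $P\in\mathcal P$ and $F=\kappa_X\kappa_YKP^{1/2}$ for some $K$ with $\|K\|\le1$.

Let $J$ be the matrix that reverses the order of coordinates. Then $\sum_k\theta_{k,2}'v_{k,2}=\operatorname{tr}(FJ\Xi)$. By duality of the operator and trace norms, its maximum over $K$ is $\kappa_X\kappa_Y\operatorname{tr}[(\Xi'JPJ\,\Xi)^{1/2}]$. Finally, $JPJ=P$.

**Part 2.** The first column of $T(\phi)$ gives $\sum_k|\phi_{k,2}|^2\le\gamma^2-1$. The rows of first coordinates form a matrix $I+U$ of norm at most $\gamma$, with $U$ strictly lower triangular. Hence $(\gamma^2-1)I-U-U'\succeq0$, and so $|\phi_{k,1}|\le\gamma^2-1$ for $k\ge1$. Since $\gamma^2-1=r_X^2+O(r_X^4)$, the Cauchy–Schwarz inequality gives the upper limit.

For the lower limit, take $w(z)=\sum_{k=0}^hw_kz^k$ with $w_k\in\mathbb R^{n-1}$ and $\sum_k|w_k|^2=\lambda<1$. Write $|w(e^{i\omega})|^2=\lambda+2\sum_{k=1}^hd_k\cos k\omega$, and set
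$$\phi(z)=\Big(1-r_X^2\sum_{k=1}^hd_kz^k,\ \ r_Xw(z)'\Big)'.$$
Uniformly on the unit circle, $|\phi(z)|^2=1+\lambda r_X^2+O(r_X^4)$. By (4), $\phi$ is feasible for small $r_X$. It gives
$$b-b^{\rm med}=r_X\sum_k\theta_{k,2}'w_k+O(r_X^2).$$
Taking the supremum over $w$ proves the claim.

**Part 3.** Let $c_j=4^{-j}\binom{2j}{j}$ be the Taylor coefficients of $(1-z)^{-1/2}$, and let $L_h=\sum_{j=0}^hc_j^2$. Stirling's formula gives $c_j^2\sim1/(\pi j)$, so $L_h\sim(\log h)/\pi$.

Landau (1913) proved that there is a rational function $g_h$ with real coefficients, analytic and bounded by one on the closed unit disc, whose first $h+1$ Taylor coefficients sum to $L_h$. Step 1 adapts his upper bound argument to finite sections.

*Step 1: Upper bound.* For feasible $\phi$, let $S_l=\sum_{k=0}^l\phi_k$, with $S_l=0$ for $l<0$. The identity $\sum_{j=0}^kc_jc_{k-j}=1$ gives
$$S_l=\sum_{0\le j\le i\le l}c_{l-i}\,\phi_{i-j}\,c_j .$$
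For any unit vector $w$, this expresses $w'S_l$ as a bilinear form in $T(\phi)$ at two vectors of norm $\sqrt{L_l}$. Hence $|S_l|\le\gamma L_l$ for $l\le h$.

Also $|\phi_k|\le\gamma$, so $|S_h-S_{h-j}|\le\gamma\min\{j,2L_h\}$ for every $j\ge0$. Since $b=\sum_{j\ge0}a'\Theta_jS_{h-j}$, dominated convergence yields
$$b=a'\Theta(1)S_h+o(L_h),\tag{7}$$
uniformly over feasible $\phi$. Thus $|b|\le(\gamma|\Theta(1)'a|+o(1))L_h$.

*Step 2: A feasible sequence.* Fix a unit vector $w$ and $\delta>0$ with $1+3\delta<\gamma$. Choose $q\in(0,1)$ with $2/(1+q)\le1+\delta$. Define
$$f(z)=\frac{1-z}{1-qz},\qquad p_N(z)=z\Big(\frac{1+z}{2}\Big)^N,$$
$$\phi(z)=f(z)\,\iota+(\gamma-2\delta)\,p_N(z)\,g_h(z)\,w.$$
Then $\phi_{0,1}=1$. On the unit circle, $|f|\le1+\delta$ and $|p_N|\le1$.

Since $f(1)=0$, for large $N$ we have $|p_N|\le\delta/\gamma$ wherever $|f|>\delta$. Considering the two regions separately gives
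$$|\phi(z)|\le\max\{\gamma-\delta,\ 1+2\delta\}=\gamma-\delta .$$
The last $n-1$ rows of $T(\phi)$ have norm at most $\gamma\|p_N\|_2$, where $\|\cdot\|_2$ is the root mean square on the circle. By (4),
$$\|DT(\phi)\|^2\le(\gamma-\delta)^2+r_Y^{-2}\gamma^2\|p_N\|_2^2 .$$
Since $\|p_N\|_2\to0$, one value of $N$ makes $\phi$ feasible for every $h$.

*Step 3: Its value.* The first $h+1$ coefficients of $f$ sum to $q^h$. Those of $p_Ng_h$ sum to a weighted average of the partial sums of $g_h$ of orders $h-N-1,\dots,h-1$. Every coefficient of $g_h$ is at most one in absolute value, so this average is within $N+1$ of $L_h$. Therefore
$$S_h=(\gamma-2\delta)L_h\,w+O(1).$$
Substitute this into (7), choose $w$ to maximize or minimize $a'\Theta(1)w$, and let $\delta\to0$. ∎

### B.3 Proofs for Section 4

*Proof of Proposition 1.* Take the series $W_t$ from the sharpness proof of Theorem 2. The history of $(V_t,W_{t+1})$ through date $t-1$ spans $\mathcal G_t$. By claim 3 of Lemma 2, $\mathcal G_t\subseteq\operatorname{span}\{\eta_s:s\le t\}$. The intersection of these spaces over $t$ is $\{0\}$, so this process is purely nondeterministic.

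Take its Wold representation and orthonormalize its innovations. Start with the innovation of $X_t$, which is $u_t$, and discard any that are redundant. This gives a model (2) in which only the first shock moves $X_t$ on impact. Its past shocks span $\mathcal G_t$, so $R_X$, $R_Y$, and all $\beta_k$ are unchanged. ∎

*Proof of Proposition 2.* Given a model (2), let $e_t$ collect the first $m$ shocks and set $\psi_k=\operatorname{cov}(\varepsilon_{t+k},e_t)$. This covariance vanishes for $k<0$, because $\varepsilon_s$ lies in the span of the shocks through date $s$. Hence the responses $\operatorname{cov}(V_{t+k},e_t)$ equal $(\Theta*\psi)_k$.

The matrix $T(\psi)$ is the covariance between two vectors with identity variance, so its norm is at most one. The projection of $e_t$ on $V_t,V_{t-1},\dots$ is $\psi_0'\varepsilon_t$, which gives the degrees of invertibility.

Conversely, given $\psi$, apply Lemma 2. Orthonormalize $\eta_t$, keeping $e_t$ as the first $m$ coordinates, and call the result $s_t$. By claim 3, $V_t$ has a representation (2) in these shocks. By claim 1, its responses to $e_t$ through horizon $h$ are $\Theta*\psi$. ∎
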